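\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\pl}{p_\parallel}
\newcommand{\pt}{p_\perp}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Anomalous momentum transport in the\\ two-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study transverse currents in a planar Fermi gas at low temperature $T$,
described by the linearized Uehling--Uhlenbeck equation. A ``tomographic''
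regime with fractional exponents has been predicted from models with prescribed
relaxation rates. We prove its existence for the full collision operator. For
contact interactions and wave numbers $T^3\ll k\le T^{3/2+\varepsilon}$, the
conductivity is asymptotic to an explicit multiple of
$Tk^{-5/3}\log^{2/3}(k/T^3)$. The current correlation decays on the
superdiffusive time scale $k^{-4/3}\log^{1/3}(k/T^3)$, and its limiting profile
is the heat kernel of the quartic oscillator.
\end{abstract}

\section{Introduction and physical background}

In Landau's theory a degenerate Fermi gas relaxes in a time of order $T^{-2}$
and, beyond the corresponding mean free path, flows as a viscous fluid. Two
dimensions are exceptional, as noticed in \cite{La,GKK}. The only collisions
which change a distribution on a sharp Fermi circle are head-on,
$(p,-p)\to(p',-p')$, and they do not affect the part of the distribution which
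is odd in $p$. There are thus infinitely many almost conserved quantities. Our
subject is their effect on the transport of momentum.

We take the dispersion relation $|p|^2$, $p\in\R^2$, and choose units in which
the Fermi momentum, energy and velocity equal one. The equilibrium distribution
is
\[
 f=(1+e^{\xi})^{-1},\qquad \xi=(|p|^2-1)/T .
\]
A perturbation $f(1-f)\phi$ evolves by the linearized Uehling--Uhlenbeck
(Boltzmann--Fermi--Dirac) equation
$\partial_t\phi+p\cdot\nabla\phi=-L\phi$, where
\begin{align}\label{L}
 (L\phi)(p_1)&=\frac1{f_1(1-f_1)}\int dp_2\,dp_3\,dp_4\;b\,
 f_1f_2(1-f_3)(1-f_4)\,\Delta\phi\nonumber\\
 &\qquad\times\delta(p_1+p_2-p_3-p_4)\,
 \delta(|p_1|^2+|p_2|^2-|p_3|^2-|p_4|^2).
\end{align}
Here $f_i=f(p_i)$ and $\Delta\phi=\phi_1+\phi_2-\phi_3-\phi_4$. The rate $b$ is
a symmetric function of $|p_1-p_3|$ and $|p_1-p_4|$. Unless stated otherwise
$b=1$, which corresponds to a contact interaction.

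Fix a spatial wave vector of length $k$, and let $\pl=r\cos\theta$ and
$\pt=r\sin\theta$ be the components of $p$ along and across it. With the scalar
product
\[
 \ip{\phi}{\phi'}=\frac1{\pi T}\int dp\,f(1-f)\,\bar\phi\,\phi' ,
\]
the transverse current correlation and its Laplace transform are
\[
 S(k,t)=\ip{\pt}{e^{-tZ}\pt},\qquad R(k,z)=\ip{\pt}{(z+Z)^{-1}\pt},
 \qquad Z=L+ik\pl .
\]
Up to a numerical factor, $\sigma(k)=\lim_{z\to0^+}R(k,z)$ is the static
conductivity at wave number $k$. In a viscous fluid $\sigma$ is proportional to
$k^{-2}$, and $S$ decays at a rate proportional to $k^2$.

Ledwith, Guo, Shytov and Levitov \cite{LGSL} proposed a different behavior. They
discard the energy variable, and let the harmonic $e^{im\theta}$ relax at a rate
$T^2$ for even $m$ and $T^4m^4$ for odd $m$. The outcome, developed further in
\cite{KHL,TS}, is the following.

\medskip\noindent
{\bf Tomographic conjecture:} {\it At low temperature there is a range of wave
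numbers, beginning at $k\sim T^3$, in which $\sigma(k)$ scales as $Tk^{-5/3}$
and transverse currents relax at a rate scaling as $k^{4/3}$.}
\medskip

The rates themselves have been studied by formal expansions and numerically.
Perturbation theory \cite{LGL} gives $T^2\log m$ and $T^4m^4\log m$, whereas the
numerical diagonalization in \cite{NGH} shows no logarithm for odd $m$. Boeve and
Hofmann \cite{BH} recently addressed this discrepancy by computing the
nonlogarithmic terms and the energy dependence of the odd modes. On the
mathematical side there are fluid limits at fixed temperature \cite{JXZ,Sa} and
an acoustic limit at low temperature \cite{AA}. We know of no rigorous result on
the tomographic regime.

Our goal is to prove the conjecture for the operator (\ref{L}), with its
logarithmic corrections and constants. Two difficulties have to be overcome.

(1) The transport term couples a number of harmonics which diverges as $T\to0$,
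in general as a power of $1/T$. Each harmonic carries an operator in the variable
$\xi$, and we need its asymptotics jointly in $T$ and $m$. It turns out that the
variable $\xi$ cannot be discarded: it changes the leading constants in both
parities.

(2) $Z$ is not self-adjoint and $S$ need not be monotone. Thus the behavior of
$S$ does not follow from that of $R$ by a Tauberian theorem.

For one step of (1) we adapt a factorization used by Lukkarinen and Spohn \cite{LS} for the
FPU-$\beta$ chain. They factor the collision operator as $W^{1/2}(1-B)W^{1/2}$
with $B$ compact, identify the eigenvalue $1$ of $B$ through the collisional
invariants, remove unwanted invariants by parity, and expand the resolvent to
second order. Here the factorization is applied to the limiting operators in
$\xi$. For (2), a second order expansion in the spectral parameter is what
controls $R$ at complex $z$. Two other
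tools are borrowed: the diagonalization of $B$ goes back to \cite{BS,JSW}, and
dual variational principles for non-symmetric operators are familiar from
homogenization \cite{FP}.

The exponents $5/3$ and $4/3$, and the reduction to a quartic oscillator, are due
to the physics papers above. We claim no priority for formal expressions for the
rates. The new contributions are the proof and the sharp transport laws. These
hold in a range which includes wavelengths much shorter than the mean free path.
Everything below concerns the linearized kinetic equation, whose derivation from
quantum dynamics is a separate problem. For non-constant $b$ we obtain only the
order of magnitude of $\sigma$, and we need $b$ bounded below.

\section{Main results}

Put $\Lambda=\log(1/T)$ and
\[
 h(\xi)=\frac1{2\cosh(\xi/2)},\qquad \mu=h^2=f(1-f).
\]
Then $\mu\,d\xi$ is a probability measure on $\R$, and the scalar product is
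integration against $\mu\,d\xi\,d\theta/2\pi$ over $\xi>-1/T$. We extend
functions of $\xi$ by zero and regard them as elements of $L^2(\mu)$.

$L$ commutes with rotations and reflections. Thus
$L(e^{im\theta}\psi)=e^{im\theta}L_m\psi$ for $\psi=\psi(\xi)$, with
$L_{-m}=L_m$. The letters $c,C$ denote positive constants independent of $T,k,m$,
and $\sim$ means that the ratio tends to one.

\begin{proposition}\label{gap}
$L$ is a bounded positive operator. For all small $T$ and all even $n\ge2$,
\[
 L_n\ge c\,T^2\log\min(n,1/T).
\]
\end{proposition}

\begin{definition}
A sequence of pairs $(T,m)$ is \emph{admissible} with parameter $\rho\in[0,1)$
if $T\to0$, $m\to\infty$ and $2\log m/\Lambda\to\rho$.
\end{definition}

Along such a sequence $m^2T$ tends to zero faster than some power of $T$. Define
\begin{equation}\label{ag}
 \alpha=\frac{2\pi^4}{15}(1-\rho),\qquad
 g=\frac3{2\pi^2}+\frac{\rho}{\pi^2}\sum_{j=3,5,\dots}
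 \frac{2j+1}{j(j+1)\,[\,j(j+1)-2+\rho\,]} .
\end{equation}

\begin{proposition}\label{rates}
Along an admissible sequence,
\begin{align*}
 \inf\operatorname{spec}L_m&\sim\alpha\,T^4m^4\log m &&(m\text{ odd}),\\
 \ip1{L_m^{-1}1}&\sim g\,(T^2\log m)^{-1} &&(m\text{ even}).
\end{align*}
\end{proposition}

Let $H=-d^2/ds^2+s^4$ on $(0,\infty)$, with the Neumann condition at $0$. Denote
its eigenvalues by $0<E_0<E_1<\dots$ and its real normalized eigenfunctions by
$\varphi_j$, and set
\[
 G(\zeta)=\sum_j\frac{\varphi_j(0)^2}{E_j+\zeta},\qquad
 \Phi(\tau)=\sum_j\varphi_j(0)^2e^{-E_j\tau}.
\]
We consider sequences $(T,k)$ such that
\begin{equation}\label{regime}
 T\to0,\qquad \ell=\tfrac13\log(k/T^3)\to\infty,\qquad
 2\ell/\Lambda\to\rho\in[0,1).
\end{equation}
Thus $k=T^{3-3\rho/2+o(1)}$. The typical harmonic $M$ and the relaxation rate
$\gamma$ are
\[
 M=\Big(\frac g\alpha\Big)^{1/6}\Big(\frac k{T^3\ell}\Big)^{1/3},\qquad
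 \gamma=\Big(\frac{\alpha g^2}{\ell}\Big)^{1/3}k^{4/3}.
\]
They are chosen so that
\begin{equation}\label{balance}
 \gamma=\alpha T^4M^4\ell=\frac{gk^2}{T^2M^2\ell}.
\end{equation}
Note that $\log M\sim\ell$, and that $\gamma/T^2\to0$ faster than some power of
$T$.

\begin{theorem}\label{main}
Assume (\ref{regime}). Then $M\gamma\,R(k,\gamma\zeta)\to G(\zeta)$ for every
$\zeta>0$, and
\[
 \sigma(k)\sim\frac{\Gamma(1/6)}{6^{2/3}\,\Gamma(5/6)}\;
 \alpha^{-1/6}g^{-5/6}\;T\,k^{-5/3}\,\ell^{2/3}.
\]
\end{theorem}

\begin{theorem}\label{time}
Assume (\ref{regime}). Then $M\gamma\,R(k,\gamma\zeta)\to G(\zeta)$ for every
$\zeta\in\C\setminus(-\infty,0]$, and for every $\tau>0$
\[
 M\,S(k,\tau/\gamma)\to\Phi(\tau).
\]
\end{theorem}

So a part of the current of order $1/M$ survives until times of order
$1/\gamma$, and its slowest component decays at the rate $E_0\gamma$. For
$\rho=0$ one has $\gamma=(3/(10\ell))^{1/3}k^{4/3}$, which depends on the
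temperature only through the logarithm. The powers and the logarithm in the
conductivity do not depend on the interaction:

\begin{corollary}\label{univ}
Let $b$ be measurable and bounded between two positive constants, and let
$\varepsilon>0$. There are $c,C,K>0$ such that, for $T<1$ and
$KT^3\le k\le T^{3/2+\varepsilon}$,
\[
 c\le\frac{\sigma(k)}{Tk^{-5/3}\log^{2/3}(k/T^3)}\le C .
\]
\end{corollary}

Section \ref{s3} parametrizes the collisions and proves Proposition \ref{gap}.
The limiting operators are analyzed in Section \ref{s4} and used in Section
\ref{s5} to prove Proposition \ref{rates}. Theorem \ref{main} and Corollary
\ref{univ} are proved in Section \ref{s6}, and Theorem \ref{time} in Section
\ref{s7}. The Appendix collects what we need about $H$.

\section{Resolution of the collision constraints}\label{s3}

On the energy shell $f_1f_2(1-f_3)(1-f_4)=w:=\prod_ih(\xi_i)$. By the usual
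symmetrization, $\ip\phi{L\phi}$ is $(4\pi T)^{-1}$ times the integral of
$w|\Delta\phi|^2$ over $p_1,\dots,p_4$ against the two $\delta$-functions. Their
integral over $p_3,p_4$ equals $\pi/2$. Since $f$ is integrable and $1-f$ is
bounded below at fixed $T$, $L$ is bounded and positive.

Write $p_3=p_1+q$, $p_4=p_1+q'$ and $p_2=p_1+q+q'$. The energy constraint becomes
$\delta(2q\cdot q')$, so the four momenta form a rectangle. In axes parallel to
its sides,
\[
 p_1=(x,y),\quad p_2=(x',y'),\quad p_3=(x,y'),\quad p_4=(x',y).
\]
Polar coordinates for $q$ turn the measure into
$\frac14\,d\beta\,dx\,dy\,dx'dy'$, where $\beta\in[0,2\pi)$ is the orientation of
the axes.

From now on $x,y,x',y'>0$, and $\operatorname{Av}$ is the average over the
sixteen choices of their signs. Let $\theta_i$ be the polar angle of $p_i$, and
put
\[
 \theta=\theta_1,\quad\omega=\xi_3-\xi_1,\quad\omega'=\xi_4-\xi_1,\quad
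 X=\max_i|\xi_i| .
\]
Then $\xi_2=\xi_3+\xi_4-\xi_1$, $y'^2=y^2+T\omega$ and $x'^2=x^2+T\omega'$.
Moreover,
\begin{equation}\label{meas}
 8T^{-3}w\,dx\,dy\,dx'dy'=d\Sigma\,d\nu,\qquad
 d\Sigma=w\,d\xi_1d\xi_3d\xi_4,\quad d\nu=\frac{d\theta}{x'y'} .
\end{equation}
The measure $\Sigma$ on $\R^3$ is independent of $T$, and $w\le e^{-X}$. The
measure $\nu$ depends on $T$ and the energies. It lives on those
$\theta\in(0,\pi/2)$ for which $x'^2,y'^2>0$, and it vanishes unless all
$\xi_i>-1/T$. We denote its total mass by $J$.

\begin{lemma}\label{forms}
We have $\ip\psi{L_m\psi}=T^2D_m(\psi)$, where
\begin{equation}\label{D}
 D_m(\psi)=\frac14\int d\Sigma\,d\nu\,
 \operatorname{Av}|\Delta(e^{im\theta}\psi)|^2 .
\end{equation}
For odd $m$ and even $n$,
\begin{align}
 D_m(\psi)&=\int d\Sigma\,d\nu\,
 |\psi_1\cos m\theta_1-\psi_3\cos m\theta_3|^2,\label{Do}\\
 D_n(\psi)&=\int d\Sigma\,d\nu\,
 \Big[\tfrac14|\Delta(\psi\cos n\theta)|^2+|\psi_1|^2\sin^2n\theta_1\Big].
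 \label{De}
\end{align}
\end{lemma}

\begin{proof}
The integrand does not depend on $\beta$, so (\ref{D}) follows from
(\ref{meas}). Put $F=\psi\cos m\theta$ and $F'=\psi\sin m\theta$. Let
$\varsigma,\varsigma',\varrho,\varrho'$ be the signs of $x,x',y,y'$.

For odd $m$ the expression $\Delta(F+iF')$ equals
\[
 \varsigma(F_1-F_3)+\varsigma'(F_2-F_4)
 +i\varrho(F'_1-F'_4)+i\varrho'(F'_2-F'_3).
\]
The four terms are orthogonal under $\operatorname{Av}$. Their squares have equal
integrals, by the symmetries $(x,y)\leftrightarrow(x',y')$ and
$(x,x')\leftrightarrow(y,y')$. This gives (\ref{Do}).

For even $m$, $\Delta F$ does not depend on the signs, while the four terms of
$\Delta F'$ carry the distinct characters $\varsigma\varrho$,
$\varsigma'\varrho'$, $\varsigma\varrho'$, $\varsigma'\varrho$. This gives
(\ref{De}).
\end{proof}

Let $u_\pm$ be the larger and the smaller of $x^2,x'^2$, and $v_\pm$ those of
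$y^2,y'^2$. Put
\[
 \vartheta=\min(\sqrt{u_+},\sqrt{v_+}),\qquad
 Y=\big|\log|\omega|\big|+\big|\log|\omega'|\big| .
\]
If $X\le1/(4T)$, every point of the rectangle has $r^2\in[\frac34,\frac54]$, and
the smaller of the sine and cosine of its polar angle is at most $2\vartheta$.
For an admissible sequence we write
\[
 I_1=\Big[\Lambda\sqrt T,\frac1{\Lambda m}\Big],\quad
 I_2=\Big[\frac1m,\frac\pi2-\frac1m\Big],\quad
 \ell_1=\log\frac1{m\sqrt T},\quad\ell_2=\log m .
\]
Thus $\ell_1+\ell_2=\Lambda/2$ and $\ell_1/(\ell_1+\ell_2)\to1-\rho$.

\begin{lemma}\label{nu}
Let $T\le1/2$.
\begin{enumerate}
\item[(i)] If all $\xi_i>-1/T$, then $J\ge\pi/(1+TX)$.
\item[(ii)] If $X\le1/(4T)$, then $J\le C(\Lambda+Y)$ and
$\int\min(1,m\vartheta)\,d\nu\le C\log2m$ for all $m\ge1$.
\item[(iii)] $\int_{X>1/(4T)}e^{X/2}\,d\Sigma\,d\nu\le Ce^{-c/T}$.
\item[(iv)] Along an admissible sequence, uniformly for bounded $X$,
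$d\nu=(1+o(1))\,d\theta/(\sin\theta\cos\theta)$ on $I_1\cup I_2$, and
\[
 \nu(I_1)\sim\ell_1,\qquad
 \int_{I_2}\cos^2m\theta\,d\nu\sim\int_{I_2}\sin^2m\theta\,d\nu\sim\ell_2,
 \qquad\int_{I_2^c}m^2\vartheta^2d\nu\le C.
\]
Also $\nu(\theta<1/m)\sim\ell_1$ and $J\sim\Lambda$, locally uniformly on
$\{\omega\omega'\ne0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u_-+v_-=\min|p_i|^2$, $u_++v_+=\max|p_i|^2$ and
\[
 d\nu=\frac{dv_-}{2\sqrt{u_-v_-u_+v_+}},\qquad 0<v_-<\min|p_i|^2 .
\]
Since $2\sqrt{u_+v_+}\le1+TX$ and $\int dv_-/\sqrt{u_-v_-}=\pi$, (i) follows.

Let $X\le1/(4T)$. By symmetry we consider only the half $v:=v_-\le u_-$. There
$u_\pm\ge3/8$, and hence
\begin{equation}\label{half}
 d\nu\le\frac{C\,dv}{\sqrt{v(v+T|\omega|)}}\le\frac{C\,dv}v,\qquad
 \vartheta\,d\nu\le\frac{C\,dv}{\sqrt v}.
\end{equation}
The first bound gives $\nu(v\le\delta)\le C\log(2+\delta/(T|\omega|))$, and so
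the estimate of $J$. Splitting the integral at $v=m^{-2}$ completes (ii).

For (iii) use (\ref{meas}), the bound $e^{X/2}w\le e^{-1/(16T)}e^{-X/4}$, and
$2X\ge x^2+y^2+x'^2+y'^2-2$.

In (iv), $x'\sim\cos\theta$ and $y'\sim\sin\theta$ uniformly on
$[\Lambda\sqrt T,\pi/2-\Lambda\sqrt T]$. This interval contains $I_1$ and $I_2$.
By (\ref{half}) its complement has mass $O(\log\Lambda)=o(\ell_1)$, locally
uniformly on $\{\omega\omega'\neq0\}$. The asymptotic relations now follow by
direct integration. On $I_2^c$ we have $\vartheta\le C/m$, so the last bound in
(\ref{half}) gives $\int_{I_2^c}m^2\vartheta^2d\nu\le C$.
\end{proof}

The next estimate prevents slow modes from escaping to large $|\xi|$.

\begin{lemma}\label{tail}
For $T\le1/2$ and all $m$,
\[
 \int d\xi\,\mu\,\min(|\xi|,1/T)\,|\psi|^2\le C\big(D_m(\psi)+\|\psi\|^2\big).
\]
\end{lemma}

\begin{proof}
By the triangle inequality and averaging,
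\[
 |\psi_1|^2\le\frac4J\int d\nu\operatorname{Av}|\Delta(e^{im\theta}\psi)|^2
 +4\sum_{i=2}^4|\psi_i|^2 .
\]
Consider the set where $\xi_1>-1/T$, $|\xi_1|\ge15$, $|\xi_2|\le1$ and
$\frac25\le\xi_3/\xi_1\le\frac35$. On it $\frac13\le\xi_4/\xi_1\le\frac23$, all
$\xi_i>-1/T$, $X=|\xi_1|$ and $w\ge c\mu(\xi_1)$. By Lemma \ref{nu}(i),
$\mu(\xi_1)/(1+T|\xi_1|)\le CwJ$ there.

Multiply the inequality by $\mu(\xi_1)/(1+T|\xi_1|)$ and integrate over this set
with respect to $d\xi_1d\xi_2d\xi_3$. The left side becomes
\[
 \frac25\int_{|\xi|\ge15}d\xi\,\mu\,\frac{|\xi|}{1+T|\xi|}\,|\psi|^2 .
\]
The first term on the right gives at most $CD_m(\psi)$. The others give at most
$C\|\psi\|^2$, because $\mu(\xi_1)\le Ce^{-|\xi_1|/3}\mu(\xi_i)$ for $i=2,3,4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Keep only the last term of (\ref{De}). Restrict it to $|\xi_1|\le1/(4T)$,
$|\omega|\le1$, $|\xi_4|\le1$ and $2\sqrt T\le\theta\le\pi/4$. For small $T$ we
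have there $w\ge c\mu(\xi_1)$ and $d\nu\ge c\,d\theta/\theta$. Since
\[
 \int_{2\sqrt T}^{\pi/4}\sin^2n\theta\,\frac{d\theta}\theta
 \ge c\log\min(n,1/T),
\]
we get $D_n(\psi)\ge c\log\min(n,1/T)\int_{|\xi|\le1/(4T)}\mu|\psi|^2$. By Lemma
\ref{tail} the remaining part of $\|\psi\|^2$ is at most
$CT(D_n(\psi)+\|\psi\|^2)$. For small $T$ the claim follows.
\end{proof}

\section{Limiting operators and collisional invariants}\label{s4}

The mass of $\nu$ concentrates on almost collinear collisions. These act on the
energy variable through the forms
\[
 e_-(\psi)=\int d\Sigma\,|\psi_1-\psi_3|^2,\qquad
 e_+(\psi)=\frac14\int d\Sigma\,|\Delta\psi|^2 .
\]
With $\hat\chi(\lambda)=\int e^{i\lambda\xi/\pi}\chi(\xi)\,d\xi$ we have
$\hat h=\pi\sech\lambda$, and therefore
\[
 (h*h)(\omega)=\frac{\omega}{2\sinh(\omega/2)},\qquad h*h*h=Wh,\qquad
 W(\xi)=\frac{\pi^2+\xi^2}2 .
\]
Thus each $\xi_i$ has the marginal $\mu W\,d\xi$ under $\Sigma$, and $\omega$ has
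the marginal $(h*h)^2d\omega$. In particular,
\begin{equation}\label{mom}
 \int d\Sigma=\frac{2\pi^2}3,\qquad\int d\Sigma\,\omega^2=\frac{8\pi^4}{15}.
\end{equation}

Let $A$ be convolution with $h*h$ on $L^2(\R)$, and let $P$ be the reflection
$\xi\mapsto-\xi$. The operator
\[
 B=W^{-1/2}AW^{-1/2}
\]
is Hilbert--Schmidt. Expanding the squares gives, with $\chi=W^{1/2}h\psi$ and
the scalar product $(\cdot,\cdot)$ of $L^2(\R)$,
\begin{equation}\label{BS}
 e_-(\psi)=2(\chi,(1-B)\chi),\qquad e_+(\psi)=(\chi,(1-2B+BP)\chi).
\end{equation}

\begin{lemma}\label{inv}
A locally square integrable $\psi$ has $e_+(\psi)=0$ if and only if it is affine.
Let $e_-^N$ be $e_-$ with the integral restricted to $X\le N$. For every $N>0$
there is $\delta_N>0$ such that
\[
 e_-^N(\psi)\ge\delta_N\inf_{\beta\in\C}\int_{-N}^Nd\xi\,|\psi-\beta|^2 .
\]
\end{lemma}

\begin{proof}
If $\Delta\psi=0$ a.e., apply $\partial_{\xi_3}\partial_{\xi_4}$ in the sense of
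distributions to get $\psi''=0$. The converse is clear.

As in (\ref{BS}), $e_-^N$ is the form of $2W_N^{1/2}(1-B_N)W_N^{1/2}$, applied to
$h\psi\in L^2(-N,N)$. Here $W_N$ is a function bounded between positive
constants, and $B_N\le1$ has a bounded kernel. Hence $1$ is at most an isolated
eigenvalue of $B_N$. Its eigenvectors correspond to functions with
$\psi(\xi_1)=\psi(\xi_3)$ for a.e.\ $(\xi_1,\xi_3)\in(-N,N)^2$, that is, to
constants.
\end{proof}

For $0<\rho<1$ define
\[
 \E_\rho(\psi)=\int d\xi\,\mu W|\psi|^2+\Big(\frac2\rho-1\Big)e_+(\psi).
\]
Let $\E_0(\psi)$ be the first term if $e_+(\psi)=0$, and $+\infty$ otherwise.

\begin{lemma}\label{gl}
For $0\le\rho<1$ we have $\sup_\psi|\ip1\psi|^2/\E_\rho(\psi)=g$. The supremum
may be restricted to bounded real $\psi$, and for $\rho=0$ it is attained at
$\psi=1$.
\end{lemma}

\begin{proof}
$\E_\rho$ is invariant under $P$, so only even $\psi$ matter. For $\rho=0$, Lemma
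\ref{inv} leaves only the constants, and (\ref{mom}) gives the value
$3/(2\pi^2)$.

For $\rho>0$, $\E_\rho$ is equivalent to the squared norm of $L^2(\mu W)$, in
which bounded functions are dense. By (\ref{BS}) the supremum equals
\begin{equation}\label{gB}
 \frac\rho2\Big(W^{-1/2}h,\big[1-(1-\tfrac\rho2)B\big]^{-1}W^{-1/2}h\Big).
\end{equation}
In the variable $\lambda$, $W$ becomes $\frac{\pi^2}2(1-\partial_\lambda^2)$ and
$A$ becomes $\pi^2\sech^2\lambda$. Let $\mathsf P_j$ be the Legendre polynomials,
and define $\chi_j$ by $\hat\chi_j=\sech\lambda\,\mathsf P_j'(\tanh\lambda)$,
$j\ge1$. The associated Legendre equation reads
$W\chi_j=\frac12j(j+1)A\chi_j$. The associated Legendre functions of order one
are complete, so the $W^{1/2}\chi_j$ form a complete set of eigenvectors of $B$.
Furthermore $(\chi_j,A\chi_j)=j(j+1)/(2j+1)$, and $(h,\chi_j)$ equals $1/\pi$ for
odd $j$ and $0$ for even $j$. Hence (\ref{gB}) equals
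\[
 \frac\rho{\pi^2}\sum_{j\text{ odd}}\frac{2j+1}{j(j+1)[\,j(j+1)-2+\rho\,]},
\]
which is (\ref{ag}).
\end{proof}

\section{High harmonics (proof of Proposition \ref{rates})}\label{s5}

Let $Q_m$ be the Chebyshev polynomial, $Q_m(\cos\theta)=\cos m\theta$. On
$[-1,1]$ it satisfies $|Q_m'|\le m^2=Q_m'(1)$ and $|Q_m''|\le m^4$. For odd $m$
also $|Q_m(z)|\le m|z|$. We will use that, for $1\le a,a'\le1/(2T)$,
\begin{equation}\label{ra}
 \|r^a-1\|\le CaT,\qquad\|r^a-r^{a'}\|\le C|a-a'|T .
\end{equation}
Both bounds follow from $r^2=1+T\xi\le e^{T\xi}$ and the mean value theorem.

We begin with a trial function for the odd harmonics.

\begin{lemma}\label{oup}
Let $a=(1-\rho)m^2$. For odd $m$ with $m^2T\le1/2$,
\[
 D_m(r^a)\le CT^2m^4(\log2m+\rho\Lambda).
\]
Along an admissible sequence of odd $m$, $D_m(r^a)\sim\alpha T^2m^4\log m$.
\end{lemma}

\begin{proof}
By Lemma \ref{nu}(iii) we may assume $X\le1/(4T)$. Put $\Pi_a(z)=aQ_m(z)-zQ_m'(z)$.
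The derivative of $r^aQ_m(x/r)$ with respect to $y^2$ is
$\frac12r^{a-2}\Pi_a(x/r)$. Therefore
\begin{equation}\label{diff}
 r_3^a\cos m\theta_3-r_1^a\cos m\theta_1=\tfrac12T\omega\,\Xi ,
\end{equation}
where $\Xi$ is an average of $r^{a-2}\Pi_a(x/r)$ over the side $[p_1,p_3]$.

Now $\Pi_a=(1-\rho)\Pi_{m^2}+\rho\Pi_0$, and Chebyshev's equation says
$\Pi_{m^2}=-(1-z^2)Q_m''$. The bounds on $Q_m$ give, on that side,
\[
 |\Pi_{m^2}|\le Cm^2\min(1,m\vartheta),\qquad|\Pi_0|\le m^2,\qquad
 r^{2a-4}\le2e^{X/2}.
\]
By Lemma \ref{nu}(ii),
\begin{equation}\label{dom}
 \int\Xi^2d\nu\le Ce^{X/2}m^4\big(\log2m+\rho(\Lambda+Y)\big).
\end{equation}
Integration against $\omega^2d\Sigma$ proves the first claim.

For the second, fix the energies with $\omega\omega'\ne0$. Then $r^{a-2}\to1$ on
the side $[p_1,p_3]$, and there
\[
 \Pi_a=\begin{cases}
 -\rho m^2+O(m^3\vartheta),&\theta<1/m,\\
 a\cos m\theta+O(m^4T)+O(m\cot\theta),&\theta\in I_2,\\
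 O(m^3\vartheta),&\theta>\pi/2-1/m.
 \end{cases}
\]
By Lemma \ref{nu}(iv) the squares of the error terms have integrals $O(m^4)$.
Hence
\[
 \frac{\int\Xi^2d\nu}{m^4\ell_2}
 =(1+o(1))\Big[\rho^2\frac{\ell_1}{\ell_2}+(1-\rho)^2\Big]\to1-\rho ,
\]
where the first term in the bracket is absent if $\rho=0$. Since
$\rho\Lambda\le C\ell_2$, (\ref{dom}) permits dominated convergence in
(\ref{Do}). The constant $\alpha$ results from (\ref{diff}) and (\ref{mom}).
\end{proof}

The matching lower bound comes from minimizing over the outgoing value $\psi_3$
in each collision separately.

\begin{lemma}\label{olow}
Along an admissible sequence of odd $m$, suppose $\|\psi_T\|\le C$ and
$D_m(\psi_T)\le CT^2m^4\log m$. Then a subsequence converges in $L^2(\mu)$ to a
constant $\beta$, and along it
\[
 \liminf\frac{D_m(\psi_T)}{T^2m^4\log m}\ge\alpha|\beta|^2 .
\]
\end{lemma}

\begin{proof}
For $X\le N$ and $\theta\in I_1$ we have $\cos m\theta_1\ge1/2$ and
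$|\cos m\theta_3-\cos m\theta_1|\le C_Nm^2T$. As $\nu(I_1)\ge1$, (\ref{Do}) gives
\[
 e_-^N(\psi_T)\le C_N\big(D_m(\psi_T)+m^4T^2\|\psi_T\|^2\big)\to0 .
\]
By Lemma \ref{tail}, $\int_{|\xi|>N}\mu|\psi_T|^2\le C/N$ for small $T$. Together
with Lemma \ref{inv}, this yields a subsequence which converges to a constant
$\beta$, in norm and almost everywhere.

The $\nu$-integral in (\ref{Do}) is at least $|\psi_1|^2d_T$, where
\[
 d_T=\inf_{\lambda\in\C}\int d\nu\,|\cos m\theta_1-\lambda\cos m\theta_3|^2 .
\]
By Fatou's lemma and (\ref{mom}) it suffices to prove, for fixed energies with
$\omega\ne0$, that
\begin{equation}\label{dT}
 d_T\ge(1-o(1))\,\delta^2(1-\rho)\ell_2,\qquad\delta=\tfrac12T\omega m^2 .
\end{equation}

We have $\cos\theta_1-\cos\theta_3=\frac12T\omega\cos\theta\,(1+o(1))$ and
$Q_m'(\cos\theta)=m\sin m\theta/\sin\theta$. By the mean value theorem,
$\cos m\theta_1-\cos m\theta_3=\delta q$, where
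\[
 q=1+o(1)\ \text{ on }I_1,\qquad|q|\le Cm^{-1}\cot\theta\ \text{ on }I_2 .
\]
In particular $\int_{I_2}q^2d\nu\le C$. Write $\lambda=1+\delta\lambda'$, and let
$N_i$ be the norm of $q-\lambda'\cos m\theta_3$ in $L^2(I_i,\nu)$. Lemma
\ref{nu}(iv) gives
\[
 N_1\ge\big(1-o(1)-|\lambda'|\big)\sqrt{\nu(I_1)},\qquad
 N_2\ge(1-o(1))\,|\lambda'|\sqrt{\ell_2}-C .
\]
Consequently $N_1/\sqrt{\ell_1}+N_2/\sqrt{\ell_2}\ge1-o(1)$, uniformly in
$\lambda'$. By the Schwarz inequality,
$N_1^2+N_2^2\ge(1-o(1))\,\ell_1\ell_2/(\ell_1+\ell_2)$, which is (\ref{dT}).
\end{proof}

Lemma \ref{oup} and (\ref{ra}) give the upper bound in the odd case of
Proposition \ref{rates}. Lemma \ref{olow}, applied to normalized approximate
minimizers, gives the lower bound. We also need the following consequence.

\begin{corollary}\label{ores}
Along an admissible sequence of odd $m$, put $\lambda=\alpha T^4m^4\log m$. If
$0\le z\le C\lambda$ and $j_T\to j$ in $L^2(\mu)$, then
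\[
 \limsup\,(z+\lambda)\ip{j_T}{(z+L_m)^{-1}j_T}\le|\ip1j|^2 .
\]
\end{corollary}

\begin{proof}
The vectors $\psi_T=(z+\lambda)(z+L_m)^{-1}j_T$ are bounded, and
$T^2D_m(\psi_T)\le C\lambda$. The quantity to be estimated equals
\[
 2\re\ip{j_T}{\psi_T}-(z+\lambda)^{-1}\ip{\psi_T}{(z+L_m)\psi_T}.
\]
By Lemma \ref{olow}, every subsequence has a further subsequence on which the
upper limit is at most $2\re(\beta\ip j1)-|\beta|^2\le|\ip1j|^2$.
\end{proof}

We turn to the even harmonics.

\begin{lemma}\label{even}
For even $n\ge2$ we have $D_n(1)\le C(\log n+n^4T^2\Lambda)$. Along an admissible
sequence of even $n$ the following hold.
\begin{enumerate}
\item[(i)] $D_n(\chi)/\log n\to\E_\rho(\chi)$ if $\chi$ is constant, or if
$\rho>0$ and $\chi$ is bounded.
\item[(ii)] If $\psi_T\to\psi$ weakly in $L^2(\mu)$, then
$\liminf D_n(\psi_T)/\log n\ge\E_\rho(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
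Let $X\le1/(4T)$. Since $\cos n\theta=Q_{n/2}(2\cos^2\theta-1)$ and
$|\cos^2\theta_i-\cos^2\theta_1|\le CTX$,
\begin{equation}\label{freeze}
 \big|\Delta(\psi\cos n\theta)-\cos n\theta_1\,\Delta\psi\big|
 \le Cn^2TX\sum_i|\psi_i| .
\end{equation}
Also $|\sin n\theta|\le\min(1,2n\vartheta)$. Put $J_s=\int\sin^2n\theta\,d\nu$
and $J_c=J-J_s$. By Lemma \ref{nu}, $J_s\le C\log n$, and
\begin{equation}\label{Js}
 J_s/\log n\to1,\qquad J_c/\log n\to2/\rho-1\in(1,\infty],
\end{equation}
locally uniformly on $\{\omega\omega'\ne0\}$.

If the error in (\ref{freeze}) is dropped, the $\nu$-integral in (\ref{De})
becomes $J_s|\psi_1|^2+\frac14J_c|\Delta\psi|^2$. For bounded $\psi$ the error
has norm $O(n^2T\sqrt\Lambda)$ in $L^2(d\Sigma\,d\nu)$, and the region
$X>1/(4T)$ is negligible by Lemma \ref{nu}(iii). This proves the bound on
$D_n(1)$. It also proves (i), by dominated convergence with the majorant
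$C(1+Y)$.

For (ii) restrict (\ref{De}) to a compact set
$\mathcal K\subset\{\omega\omega'\ne0\}$. There the error has norm at most
$C_{\mathcal K}n^2T\sqrt\Lambda\,\|\psi_T\|\to0$. By (\ref{Js}) and the weak
lower semicontinuity of positive quadratic forms, for every finite
$K\in(0,2/\rho-1)$,
\[
 \liminf\frac{D_n(\psi_T)}{\log n}\ge
 \int_{\mathcal K}d\Sigma\,\Big[|\psi_1|^2+\frac K4|\Delta\psi|^2\Big].
\]
Now let $\mathcal K$ and $K$ increase.
\end{proof}

To finish the proof of Proposition \ref{rates}, let
$\psi_T=T^2\log n\;L_n^{-1}1$. These vectors are bounded by Proposition
\ref{gap}, and
\[
 T^2\log n\,\ip1{L_n^{-1}1}=2\re\ip1{\psi_T}-D_n(\psi_T)/\log n .
\]
Passing to weakly convergent subsequences, Lemmas \ref{even}(ii) and \ref{gl}
bound the upper limit by $g$. Conversely,
$T^2\ip1{L_n^{-1}1}\ge|\ip1\chi|^2/D_n(\chi)$ for every $\chi\neq0$, so Lemmas
\ref{even}(i) and \ref{gl} bound the lower limit by $g$. \qed

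\section{Variational bounds (proof of Theorem \ref{main})}\label{s6}

From now on we work in the space of functions which are odd in $\pt$. It is
invariant under $Z$, and it is spanned by the functions $\psi(\xi)\sin m\theta$,
$m\ge1$. The words ``odd'' and ``even'' will refer to $p\mapsto-p$, that is, to
the parity of $m$. By Proposition \ref{gap},
\begin{equation}\label{kappa}
 L\ge2\kappa\ \text{ on even functions},\qquad\kappa=cT^2 .
\end{equation}
For $z\ge0$ and odd $U$ in the domain of $\pl$, put
\[
 F_z(U)=\ip U{(z+L)U}+k^2\ip{\pl U}{L^{-1}\pl U},\qquad
 \tilde R(z)=\sup_{U}\frac{|\ip\pt U|^2}{F_z(U)} .
\]

\begin{lemma}\label{var}
For $z>0$,
\[
 \tilde R(z)\le R(k,z)\le\Big(1+\frac z{2\kappa}\Big)\tilde R(z),
\]
and $\sigma(k)=\tilde R(0)$. Let $V$ be even and in the domain of $\pl$, and put
$j=\pt-k\pl V$. If $z\ge0$ and $z+L$ is invertible on the harmonics present in
$j$, then
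\begin{equation}\label{dual}
 \tilde R(z)\le\ip V{LV}+\ip j{(z+L)^{-1}j}.
\end{equation}
\end{lemma}

\begin{proof}
Split $(z+Z)^{-1}\pt$ into its odd and even parts $\phi_o,\phi_e$. The even part
of the equation gives $\phi_e=-ik(z+L)^{-1}\pl\phi_o$. The odd part then says
that $\phi_o$ represents the functional $\ip\cdot\pt$ in the form $F_z'$, defined
as $F_z$ with $(z+L)^{-1}$ in place of $L^{-1}$. Thus
$R=\sup|\ip\pt U|^2/F'_z(U)$. By (\ref{kappa}),
$(1+z/2\kappa)^{-1}F_z\le F_z'\le F_z$, which proves the first claim. As
$z\downarrow0$, $\tilde R(z)$ increases to $\tilde R(0)$.

Finally, (\ref{dual}) is the Schwarz inequality applied to
$\ip\pt U=\ip jU+k\ip V{\pl U}$.
\end{proof}

Assume (\ref{regime}), fix $\zeta\ge0$, and let $z=\gamma\zeta$. Since
$z/\kappa\to0$, it suffices to prove that $M\gamma\tilde R(z)\to G(\zeta)$. The
formula for $\sigma$ then follows from the value of $G(0)$ in the Appendix.

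Any choice of $m\in[\epsilon M,M/\epsilon]$ gives an admissible sequence with
parameter $\rho$, and $\log m\sim\ell$. Hence the limits in Section \ref{s5} are
uniform in this range. In the sums below, each $\sin^2$ contributes a factor
$1/2$, and a sum over one parity is a Riemann sum for $\frac M2\int ds$.

\medskip\noindent{\it Lower bound.}
Let $u$ be a real $C^1$ function on $[0,\infty)$, compactly supported and
constant near $0$. Take
\[
 U=\sum_{m\text{ odd}}(-1)^{(m-1)/2}\,u(m/M)\,r^{(1-\rho)m^2}\sin m\theta .
\]
Then $\ip\pt U\to u(0)/2$. By Lemma \ref{oup} and (\ref{balance}),
$T^2D_m(r^{(1-\rho)m^2})/\gamma$ is bounded on the support, and it tends to $s^4$
when $m/M\to s>0$. Therefore
\[
 \ip U{(z+L)U}=\frac{M\gamma}4\Big[\int_0^\infty ds\,(s^4+\zeta)u^2+o(1)\Big].
\]

By (\ref{ra}), the coefficient of $\sin n\theta$ in $\pl U$ is
\[
 \pm\frac12\Big[u\Big(\frac{n+1}M\Big)-u\Big(\frac{n-1}M\Big)\Big]\cdot1+O(MT),
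\]
with the error measured in $L^2(\mu)$. There are $O(M)$ nonzero coefficients. By
(\ref{kappa}), the errors alone contribute $O(k^2M^3)$ to $F_z$. This is
$o(M\gamma)$, because $M^4T^2\ell\to0$. The main terms vanish unless $n$ is
comparable to $M$. Proposition \ref{rates} and (\ref{balance}) thus give
\[
 k^2\ip{\pl U}{L^{-1}\pl U}=\frac{M\gamma}4\Big[\int_0^\infty ds\,u'^2+o(1)\Big].
\]
Hence
\[
 \liminf M\gamma\tilde R(z)\ge\frac{u(0)^2}{\int ds\,[u'^2+(s^4+\zeta)u^2]} .
\]
By (\ref{A1}) the supremum of the right side over $u$ is $G(\zeta)$.

\medskip\noindent{\it Upper bound.}
Fix $\epsilon\in(0,1)$. By Lemma \ref{gl} there is a bounded real $\chi$ with
$\ip1\chi=1$ and $g\E_\rho(\chi)\le1+\epsilon$. If $\rho=0$ we take $\chi=1$. Let
$\eta$ be smooth, compactly supported in $[0,\infty)$, and equal to $1$ near $0$.
Let $\beta$ be smooth, with values in $[0,1]$, equal to $0$ near $0$ and to $1$
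on $[\epsilon,\infty)$. Put
\[
 \chi_s=1+\beta(s)(\chi-1),\qquad\Theta(s)=\eta(s)\chi_s,
\]
and take
\[
 V=\frac2k\sum_{n\ge2\text{ even}}(-1)^{n/2-1}\,\Theta(n/M)\sin n\theta .
\]

By Lemma \ref{even}, $D_n(\Theta(n/M))/\ell$ is bounded, and it tends to
$\eta(s)^2\E_\rho(\chi_s)$ when $n/M\to s>0$. Here we used that all $\chi_s$ lie
in the span of $1$ and $\chi$. By (\ref{balance}),
\[
 M\gamma\ip V{LV}\to g\int_0^\infty ds\,\eta^2\E_\rho(\chi_s)
 \le(1+\epsilon)\int_0^\infty ds\,\eta^2+C\epsilon\sup\eta^2 .
\]
The constant $C$ is independent of $\epsilon$, since $\E_\rho$ is convex.

For large $M$ we have $\Theta(2/M)=1$. Thus the first harmonic of $k\pl V$ is
exactly $\pt$, and
\[
 j=\sum_{m\ge3\text{ odd}}\pm\,r\,
 \Big[\Theta\Big(\frac{m+1}M\Big)-\Theta\Big(\frac{m-1}M\Big)\Big]\sin m\theta .
\]
Only $m$ comparable to $M$ occur. When $m/M\to s$, $M/2$ times the coefficient
converges in $L^2(\mu)$ to $\Theta'(s)$, up to sign. Also
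$\ip1{\Theta'(s)}=\eta'(s)$. Corollary \ref{ores} and Fatou's lemma give
\[
 \limsup M\gamma\ip j{(z+L)^{-1}j}\le\int_0^\infty ds\,\frac{\eta'^2}{s^4+\zeta}.
\]
Insert both estimates in (\ref{dual}), let $\epsilon\to0$, and optimize over
$\eta$ by (\ref{A2}). This gives $\limsup M\gamma\tilde R(z)\le G(\zeta)$ and
completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{univ}]
The collision operator for $b$ lies between two positive multiples of the one for
$b=1$, and it has the same symmetries. Hence Lemma \ref{var} applies to it, and
the forms $F_0$ for the two operators are comparable. So we may assume $b=1$.

Any sequence with $T<1$, $k/T^3\to\infty$ and $k\le T^{3/2+\varepsilon}$ has a
subsequence satisfying (\ref{regime}) with $\rho\le1-2\varepsilon/3$. On this
range $\alpha$ and $g$ are bounded between positive constants. The claim follows
from Theorem \ref{main} by contradiction.
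\end{proof}

\section{Resolvent expansion (proof of Theorem \ref{time})}\label{s7}

Since $Z$ is maximal accretive, $\|(z+Z)^{-1}\|\le1/\re z$ for $\re z>0$. Parity
gives a further bound, which shows that the slow part of the spectrum is real.

\begin{lemma}\label{res}
If $\re z>-\kappa$ and $\im z\ne0$, then $z+Z$ is invertible and
\[
 \|(z+Z)^{-1}\|\le\frac{1+\kappa/|\im z|}{\re z+\kappa}.
\]
\end{lemma}

\begin{proof}
Let $(z+Z)\phi=j$. Taking the real part of the scalar product with $\phi$ and
using (\ref{kappa}), we get
\[
 \re z\,\|\phi\|^2+2\kappa\|\phi_e\|^2\le\|j\|\,\|\phi\| .
\]
Next take the scalar product with $\phi_e-\phi_o$. The contributions of $L$ and
of $ik\pl$ are both real. The imaginary part therefore gives
\[
 |\im z|\,\big|\|\phi_o\|^2-\|\phi_e\|^2\big|\le\|j\|\,\|\phi\| .
\]
Thus $2\|\phi_e\|^2\ge\|\phi\|^2-\|j\|\,\|\phi\|/|\im z|$, and the stated bound
on $\|\phi\|$ follows. The same bound holds for the adjoint, which has $-k$ in
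place of $k$. Hence $z+Z$ is invertible.
\end{proof}

Put $Z_0=(\gamma+Z)^{-1}$. Expanding the resolvent to second order,
\[
 (z+Z)^{-1}=Z_0+(\gamma-z)Z_0^2+(\gamma-z)^2Z_0(z+Z)^{-1}Z_0 .
\]
By accretivity, both $\gamma\|Z_0\pt\|^2$ and $\gamma\|Z_0^*\pt\|^2$ are at most
$R(k,\gamma)$. Moreover $R(k,\gamma)\le C/(M\gamma)$ by Theorem \ref{main}. The
remainder has a factor $Z_0$ on each side, and so it inherits this smallness:
\begin{equation}\label{growth}
 M\gamma\,|R(k,\gamma\zeta)|\le
 C\Big(1+|1-\zeta|+|1-\zeta|^2\,\gamma\|(\gamma\zeta+Z)^{-1}\|\Big).
\end{equation}
Since $\kappa/\gamma\to\infty$, the resolvent bounds show that the right side is
eventually bounded on each compact subset of $\C\setminus(-\infty,0]$. Vitali's
theorem and Theorem \ref{main} give the first claim of Theorem \ref{time}.

For the second claim we invert the Laplace transform. We have
$Z\pt=-Z^*\pt=ik\pl\pt$, which is orthogonal to $\pt$. Hence
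\begin{equation}\label{large}
 R(k,z)=\frac{\|\pt\|^2}z+\frac{\ip{Z^*\pt}{(z+Z)^{-1}Z\pt}}{z^2}.
\end{equation}
By Lemma \ref{res} and (\ref{large}), the line $\re z=\gamma$ in the inversion
formula can be deformed as follows. The new contour follows the two rays
$z=\gamma\big(1+\lambda(-1\pm i)\big)$, $\lambda\ge0$, until $\re z=-\kappa/2$,
and then continues vertically.

On the vertical parts $|\im z|\ge\kappa/2$ and $\|(z+Z)^{-1}\|\le6/\kappa$.
Integrating the first term of (\ref{large}) by parts, we see that they contribute
at most
\[
 Ce^{-\kappa t/2}\big((\kappa t)^{-1}+k^2\kappa^{-2}\big)
\]
to $S(k,t)$. For $t=\tau/\gamma$, $\kappa t$ grows at least as a power of $1/T$.
This contribution is therefore $o(1/M)$.

On the rays $\gamma\|(z+Z)^{-1}\|\le C$. This follows from accretivity for
$\lambda\le1/2$ and from Lemma \ref{res} otherwise. Thus (\ref{growth}) is at
most $C(1+\lambda^2)$, while $|e^{zt}|=e^{\tau(1-\lambda)}$. By dominated
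convergence,
\[
 M\,S(k,\tau/\gamma)\to\frac1{2\pi i}\int d\zeta\,e^{\zeta\tau}G(\zeta)
 =\Phi(\tau),
\]
where the integral runs along the full rays $\zeta=1+\lambda(-1\pm i)$ and is
evaluated term by term. \qed

\appendix
\section{The quartic oscillator}

Let $\zeta\ge0$. Evaluation at $0$ is a bounded functional on the form domain of
$H+\zeta$. It is represented by the positive, rapidly decreasing solution of
\[
 u_\zeta''=(s^4+\zeta)u_\zeta,\qquad u_\zeta'(0)=-1 .
\]
Expanding in eigenfunctions, we find
\begin{equation}\label{A1}
 G(\zeta)=u_\zeta(0)=\sup_u\frac{u(0)^2}{\int_0^\infty ds\,[u'^2+(s^4+\zeta)u^2]}.
\end{equation}
By density, the supremum may be taken over compactly supported $C^1$ functions
which are constant near $0$.

The function $\eta=-u_\zeta'$ has $\eta(0)=1$ and $\eta'=-(s^4+\zeta)u_\zeta$.
Therefore
\begin{equation}\label{A2}
 \int_0^\infty ds\,\Big[\eta^2+\frac{\eta'^2}{s^4+\zeta}\Big]=G(\zeta).
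\end{equation}
Multiply $\eta'$ by cutoffs in $C_c^\infty(0,\infty)$ which increase to $1$,
integrate from $+\infty$, and normalize the value at $0$. This produces smooth
compactly supported functions, equal to $1$ near $0$. By dominated convergence,
the integral in (\ref{A2}) for these functions tends to $G(\zeta)$.

Finally, $u_0$ is proportional to $\sqrt s\,K_{1/6}(s^3/3)$, where $K_{1/6}$ is
the modified Bessel function. Near $0$ this equals
\[
 \tfrac12\big[6^{1/6}\Gamma(1/6)+6^{-1/6}\Gamma(-1/6)\,s\big]+O(s^6).
\]
Hence $G(0)=6^{-2/3}\,\Gamma(1/6)/\Gamma(5/6)$.

\end{document}
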